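\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem*{notation*}{Notation}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\g}{\mathfrak{g}}

\hypersetup{colorlinks=true, linkcolor=blue}

\title{An application of amalgamated products to embeddings of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L. Mendonça's Lie algebra analogue of the Miller-Schupp embedding theorem, under weaker hypotheses. If $A$ and $B$ are Lie algebras of finite dimension at least $3$, then every countably generated Lie algebra $H$ embeds into a hopfian quotient of $A \ast B$, and this quotient is also cohopfian when neither $A$ nor $B$ embeds into $H$. The quotient is an amalgamated product, and we locate its finite-dimensional subalgebras by means of a single derivation. The Poincaré-Birkhoff-Witt theorem takes the place of Gröbner-Shirshov bases.
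\end{abstract}

\maketitle

\section{Introduction}
We fix a field $K$, of any characteristic, over which all algebras are defined.

Recall that a Lie algebra is \emph{hopfian} when all its surjective endomorphisms are automorphisms, and \emph{cohopfian} when all its injective endomorphisms are. We write $A \ast B$ for the free product of the Lie algebras $A$ and $B$.

In \cite[Theorem~1]{Mendonca}, L. Mendonça considers a countably generated Lie algebra $H$ and finite-dimensional Lie algebras $A$ and $B$, neither of which embeds into $H$. He assumes that $\dim A = \dim B \geq 4$ and that the Frattini subalgebras of $A$ and $B$ have dimensions at least $1$ and $2$, respectively, and he embeds $H$ into a cohopfian quotient of $A \ast B$. When $A$ and $B$ are moreover nilpotent and non-isomorphic, he obtains a quotient that is hopfian as well. Both statements are contained in the following result.

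\begin{thm} \label{thm.main}
Let $H$ be a countably generated Lie algebra, and let $A$ and $B$ be Lie algebras of finite dimension at least $3$. Then $H$ embeds into a quotient $L$ of $A \ast B$ such that
\begin{enumerate}
 \item\label{part1} $L$ is cohopfian, provided that neither $A$ nor $B$ embeds into $H$, and
 \item\label{part2} $L$ is hopfian.
\end{enumerate}
\end{thm}

The model for such statements is the theorem of C. Miller and P. Schupp \cite{MillerSchupp} on embeddings of countable groups into hopfian and cohopfian quotients of free products of two finite cyclic groups. As in their theorem, the hopfian property needs no hypothesis on $H$. The conditions on Frattini subalgebras, equality of dimensions, nilpotency and non-isomorphism are all absent from Theorem~\ref{thm.main}. That the conditions on $A$ and $B$ could be weakened was anticipated in \cite{Mendonca}.

We keep the general plan of \cite{Mendonca}: one determines the large finite-dimensional subalgebras of $L$, and deduces that the relevant endomorphisms preserve $A+B$. There, the first step is a case analysis of leading words with respect to a Gröbner-Shirshov basis, and the hopfian property requires enlarging $H$ and computing the images of certain generators. Here we choose different relations, namely
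\begin{equation} \label{relations}
 (\ad b_2)^i(a_1) - (\ad a_2)^i(b_1) = h_i \quad \text{for } i \geq 1,
\end{equation}
where the $h_i$ generate $H$, and $a_1,a_2 \in A$ and $b_1,b_2 \in B$ are linearly independent pairs. They make $L$ an amalgamated product over a free subalgebra. The first step then follows from a general property of such products (Proposition~\ref{prop.amalgam}), which rests on the fact that two distinct variables of a polynomial ring are coprime. After that, one dimension count (Lemma~\ref{lem.auto}) serves for both parts of the theorem.

Several of the ingredients have classical sources. Adding the generators of $H$ to the members of a free basis is the device of G. Higman, B.H. Neumann and H. Neumann \cite{HNN}; for HNN-extensions of Lie algebras and their use in embedding theorems, see \cite{LichtmanShirvani}. The proof of Proposition~\ref{prop.amalgam} imitates the argument that a one-ended group cannot split over a finite subgroup. Its special case for free products is known, and \cite{Mendonca} refers for it to G.L. Feldman's work on ends of Lie algebras \cite{Feldman}. The derivation that we use is the one attached to the Mayer-Vietoris sequence of an amalgamated product, for which see \cite{KMP}. Earlier results on subalgebras and on commuting elements of amalgamated products are in \cite{Kukin, ChirkovShevelin}.

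We rely on none of these works. The only outside results needed are the Poincaré-Birkhoff-Witt theorem and, when $A$ or $B$ is not nilpotent, Hilbert's basis theorem. The Rips construction, which is the other subject of \cite{Mendonca}, is not discussed here.

\begin{notation*}
We denote by $U(L)$ the universal enveloping algebra of $L$ and by $\Sym(V)$ the symmetric algebra of a vector space $V$. Modules are left modules. For an element $x$ of a Lie algebra, $\ad x$ is the map $y \mapsto [x,y]$.
\end{notation*}

\section{Amalgamated products} \label{sec.amalgams}
This section contains the general facts that we need. We use the Poincaré-Birkhoff-Witt theorem (PBW, for short) in the following form \cite[Chapter~I, \S 2.7]{Bourbaki}. Given a totally ordered basis of $L$, the non-decreasing monomials in that basis form a basis of $U = U(L)$. Those of length at most $n$ span the same subspace $U_n$ as all products of at most $n$ elements of $L$. In particular $L$ embeds into $U$, and $U$ is a free $U(S)$-module for every subalgebra $S \subseteq L$.

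\begin{lemma} \label{lem.PBW}
Let $S$ be a subalgebra of $L$, let $M = U/US$, and let $M_n$ be the image of $U_n$ in $M$, with $M_{-1}=0$. Then
\[ \bigoplus_{n \geq 0} M_n/M_{n-1} \simeq \Sym(L/S), \]
and the map $M_n/M_{n-1} \to M_{n+1}/M_n$ induced by $x \in L$ is multiplication by its class $\bar{x} \in L/S$. In particular, every $x \in L \smallsetminus S$ acts injectively on $M$.
\end{lemma}
\begin{proof}
Order a basis of $L$ so that it ends with a basis of $S$, and let $\mu$ range over the non-decreasing monomials with no factor in $S$. By PBW we have $U = \bigoplus_\mu \mu U(S)$, so $US = \bigoplus_\mu \mu U(S)S$ is spanned by the other non-decreasing monomials. Hence the $\mu$ of length at most $n$ give a basis of $M_n$. The action is as stated because the factors of a product of $n+1$ elements of $L$ can be permuted modulo $U_n$. The last assertion holds because $\Sym(L/S)$ is a domain.
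\end{proof}

Let $P$ and $Q$ be Lie algebras with a common subalgebra $C$. The \emph{amalgamated product} $P \ast_C Q$ is the quotient of $P \ast Q$ that identifies the two copies of $C$. A homomorphism defined on it is the same thing as a pair of homomorphisms, defined on $P$ and on $Q$, that agree on $C$. The next lemma is due to A.I. Shirshov \cite{Shirshov}; the proof below is a linear version of the permutational product argument for groups \cite{Neumann}.

\begin{lemma} \label{lem.embed}
The natural maps from $P$ and $Q$ to $P \ast_C Q$ are injective.
\end{lemma}
\begin{proof}
Both $U(P)$ and $U(Q)$ are non-zero free $U(C)$-modules. For a large enough infinite cardinal $\kappa$, the direct sums of $\kappa$ copies of $U(P)$ and of $U(Q)$ are therefore isomorphic as $C$-modules. Identifying them, we get a vector space with faithful actions of $P$ and $Q$ that agree on $C$. These extend to an action of $P \ast_C Q$.
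\end{proof}

A \emph{derivation} from a Lie algebra $\g$ to a $\g$-module $M$ is a linear map $d$ such that $d([x,y]) = x\,d(y) - y\,d(x)$. Equivalently, $x \mapsto (d(x),x)$ is a homomorphism into the semidirect product $M \rtimes \g$, where $M$ is taken to be abelian. The maps $x \mapsto xm$, for $m \in M$, are the \emph{inner} derivations. Note that the preimage of a submodule under a derivation is a subalgebra.

\begin{lemma} \label{lem.inner}
Let $C$ and $\g$ be subalgebras of $L$, with $\g$ finite-dimensional and $\dim \g/(\g \cap C) \geq 2$. Then every derivation $d \colon \g \to M = U/UC$ is inner.
\end{lemma}
\begin{proof}
Since $\g$ is finite-dimensional, $d(\g) \subseteq M_n$ for some $n \geq -1$. We argue by induction on $n$, the case $n=-1$ being trivial. For $n \geq 0$, let $\delta(x) \in \Sym^n(L/C)$ be the class of $d(x)$ modulo $M_{n-1}$. As $x\,d(y) - y\,d(x) = d([x,y])$ lies in $M_n$, Lemma~\ref{lem.PBW} gives
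\[ \bar{x}\,\delta(y) = \bar{y}\,\delta(x) \quad \text{for all } x,y \in \g. \]
Choose $x_0,y_0 \in \g$ with $\bar{x}_0$ and $\bar{y}_0$ linearly independent. These can be taken as two of the variables of the polynomial ring $\Sym(L/C)$, so $\bar{x}_0$ divides $\delta(x_0)$. Write $\delta(x_0) = \bar{x}_0 f$, where $f$ is homogeneous of degree $n-1$ (and $f=0$ if $n=0$). Putting $x = x_0$ above and cancelling $\bar{x}_0$, we find $\delta(y) = \bar{y} f$ for all $y \in \g$. If $m \in M_{n-1}$ represents $f$, then the derivation $y \mapsto d(y) - ym$ takes values in $M_{n-1}$. It is inner by induction, and hence so is $d$.
\end{proof}

\begin{prop} \label{prop.amalgam}
Let $\g$ be a finite-dimensional subalgebra of $L = P \ast_C Q$ such that $\dim \g/(\g \cap C) \geq 2$. Then $\g \subseteq P$ or $\g \subseteq Q$.
\end{prop}
\begin{proof}
Let $U = U(L)$ and $M = U/UC$, and let $e \in M$ be the class of $1$. The derivation $x \mapsto xe$ of $P$ and the zero derivation of $Q$ agree on $C$. By the universal property, applied to homomorphisms into $M \rtimes L$, they extend to a derivation $d \colon L \to M$. We have
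\[ d(x) \in UP/UC \quad \text{and} \quad xe - d(x) \in UQ/UC \quad \text{for all } x \in L, \]
because each of these two conditions defines a subalgebra containing $P$ and $Q$.

By Lemma~\ref{lem.inner}, there is $u \in U$ such that $d(x) = xu + UC$ for all $x \in \g$. Thus
\[ xu \in UP \quad \text{and} \quad x(1-u) \in UQ \quad \text{for all } x \in \g. \]
By the last assertion of Lemma~\ref{lem.PBW}, if $\g \not\subseteq P$ then $u \in UP$, and if $\g \not\subseteq Q$ then $1-u \in UQ$. These cannot both happen, since $1$ is not in the augmentation ideal $UL$.
\end{proof}

\begin{corollary} \label{cor.free}
In a free product of finitely many Lie algebras, any subalgebra of finite dimension at least $2$ lies in one of the factors. A free Lie algebra has no subalgebra of finite dimension at least $2$.
\end{corollary}
\begin{proof}
For the first claim, take $C=0$ and use induction on the number of factors. For the second, a finite-dimensional subalgebra of a free Lie algebra lies in the subalgebra generated by finitely many free generators, which is a free product of one-dimensional algebras.
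\end{proof}

\section{An analogue of the Higman-Neumann-Neumann construction} \label{sec.construction}
We now build the Lie algebra $L$ of Theorem~\ref{thm.main}. The amalgamated subalgebra will come from the following lemma, whose proof uses the idea of Lazard elimination \cite[Chapter~II, \S 2.9]{Bourbaki}.

\begin{lemma} \label{lem.free}
Let $a_1$ and $a_2$ be linearly independent elements of a Lie algebra $A$, and let $Kt$ be a one-dimensional Lie algebra. Then $a_1$ and the elements $(\ad a_2)^i(t)$, for $i \geq 0$, freely generate a subalgebra of $A \ast Kt$.
\end{lemma}
\begin{proof}
Let $F$ be the free Lie algebra on the vector space $U(A)$, so that any basis of $U(A)$ is a free basis of $F$. The action of $A$ on $U(A)$ by left multiplication extends to an action on $F$ by derivations. Map $A \ast Kt$ to $F \rtimes A$ by the identity on $A$ and by $t \mapsto 1 \in U(A) \subseteq F$. Let $E$ be the free Lie algebra on $x, y_0, y_1, \ldots$, and consider the composite
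\[ \theta \colon E \to A \ast Kt \to F \rtimes A, \]
where the first map is given by $x \mapsto a_1$ and $y_i \mapsto (\ad a_2)^i(t)$. It is enough to show that $\theta$ is injective.

Let $N \subseteq E$ be the subalgebra generated by the elements $y_{ij} = (\ad x)^j(y_i)$, for $i,j \geq 0$. Then $[x,N] \subseteq N$, so $E = Kx + N$. The images $\theta(y_{ij}) = a_1^j a_2^i \in U(A)$ are linearly independent by PBW, so they are distinct members of a free basis of $F$. Hence $\theta$ maps $N$ injectively into $F$. Since $\theta(x) = a_1 \notin F$, we are done.
\end{proof}

For the rest of the paper, $H$, $A$ and $B$ are as in Theorem~\ref{thm.main}. Choose generators $h_1, h_2, \ldots$ of $H$, with repetitions allowed, and linearly independent pairs $a_1,a_2 \in A$ and $b_1,b_2 \in B$. Put
\[ P = A \ast Kt \ast H \quad \text{and} \quad Q = B \ast Ks. \]
Let $C$ be the free Lie algebra on $x, y, z_1, z_2, \ldots$, and define two homomorphisms by
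\begin{align*}
 C \to P &\colon & x &\mapsto a_1, & y &\mapsto t, & z_i &\mapsto (\ad a_2)^i(t) + h_i, \\
 C \to Q &\colon & x &\mapsto s, & y &\mapsto b_1, & z_i &\mapsto (\ad b_2)^i(s).
\end{align*}
The second is injective by Lemma~\ref{lem.free}. So is the first, because the same lemma applies to its composite with the map $P \to A \ast Kt$ that kills $H$. We define
\[ L = P \ast_C Q. \]
By Lemma~\ref{lem.embed}, we can regard $A$, $B$ and $H$ as subalgebras of $L$. In $L$ we have $s = a_1$ and $t = b_1$. After eliminating $s$ and $t$, we see that $L$ is the quotient of $A \ast B \ast H$ by the relations~\eqref{relations}. These express each $h_i$ in terms of $A$ and $B$, so \emph{$L$ is a quotient of $A \ast B$ that contains $H$}.

\begin{prop} \label{prop.subalgebras}
Every subalgebra $\g \subseteq L$ of finite dimension at least $3$ is contained in $A$, in $B$ or in $H$.
\end{prop}
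\begin{proof}
Since $C$ is free, Corollary~\ref{cor.free} gives $\dim (\g \cap C) \leq 1$. Hence $\g$ lies in $P$ or in $Q$ by Proposition~\ref{prop.amalgam}. By Corollary~\ref{cor.free} again, it lies in one of $A$, $Kt$, $H$, $B$ and $Ks$, and the one-dimensional factors are too small.
\end{proof}

\section{The cohopfian property} \label{sec.cohopfian}
Both parts of Theorem~\ref{thm.main} will be deduced from the next lemma. We write $V$ for the finite-dimensional subspace $A+B$ of $L$.

\begin{lemma} \label{lem.auto}
Let $\varphi$ be an endomorphism of $L$ that is injective on $V$. If neither $\varphi(A)$ nor $\varphi(B)$ is contained in $H$, then $\varphi$ is an automorphism.
\end{lemma}
\begin{proof}
The subalgebras $\varphi(A)$ and $\varphi(B)$ have finite dimension at least $3$, so they lie in $V$ by Proposition~\ref{prop.subalgebras}. Comparing dimensions, we get $\varphi(V) = V$. Set $V_1 = V$ and $V_{n+1} = V_n + [V,V_n]$. Then $\varphi(V_n) = V_n$ for all $n$ by induction. Each $V_n$ is finite-dimensional, so $\varphi$ restricts to a bijection of $V_n$. As $V$ generates $L$, the ascending union of the $V_n$ is $L$.
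\end{proof}

If neither $A$ nor $B$ embeds into $H$, then every injective endomorphism of $L$ satisfies the hypotheses of the lemma. This proves part~\ref*{part1} of Theorem~\ref{thm.main}.

\section{The hopfian property} \label{sec.hopfian}
It remains to prove part~\ref*{part2}. Since $A$ and $B$ commute in $A \oplus B$, the relations~\eqref{relations} show that there is a surjective homomorphism
\[ \pi \colon L \to A \oplus B \]
that is the identity on $A$ and on $B$ and kills $H$. It is injective on $V$.

\begin{lemma} \label{lem.kernel}
If $\psi$ is a surjective endomorphism of $L$, then $\ker \psi \subseteq \ker \pi$.
\end{lemma}

We give two arguments. The first, which is also used in \cite{Mendonca}, covers nilpotent $A$ and $B$, and is all that the theorem proved there requires. The second covers every case. It is a standard noetherian argument, in the tradition of A.I. Mal'cev \cite{Malcev}.

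\begin{proof}
Suppose first that $A$ and $B$ are nilpotent, so that $\pi$ kills some term $L^m$ of the lower central series. Since $L$ is finitely generated, $L/L^m$ is finite-dimensional. The surjective endomorphism of $L/L^m$ induced by $\psi$ is then injective, that is, $\psi^{-1}(L^m) = L^m$. So $\ker \psi \subseteq L^m \subseteq \ker \pi$.

In general, let $e_1, \ldots, e_n$ be a basis of $A \oplus B$, with $[e_i,e_j] = \sum_k \gamma_{ij}^k e_k$. Let $R$ be the commutative unital $K$-algebra generated by symbols $c_k(x)$, for $x \in L$ and $1 \leq k \leq n$, subject to linearity in $x$ and to the relations
\[ c_k([x,y]) = \sum_{i,j} \gamma_{ij}^k\, c_i(x)\, c_j(y). \]
It is generated by the $c_k(x)$ with $x$ in a basis of $V$, so it is noetherian by Hilbert's basis theorem. The rule $c_k(x) \mapsto c_k(\psi(x))$ defines a surjective endomorphism of $R$. This endomorphism is injective, because otherwise the kernels of its powers would form a strictly ascending chain of ideals. Hence $\psi(x) = 0$ implies $c_k(x) = 0$ for all $k$. On the other hand, there is a homomorphism $R \to K$ that sends each $c_k(x)$ to the $k$-th coordinate of $\pi(x)$. So $\psi(x)=0$ implies $\pi(x) = 0$.
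\end{proof}

Now let $\psi$ be a surjective endomorphism of $L$. By Lemma~\ref{lem.kernel}, it is injective on $V$. The subalgebras $\pi\psi(A)$ and $\pi\psi(B)$ generate $A \oplus B$, and both have smaller dimension than $A \oplus B$, so neither of them is zero. Since $\pi(H)=0$, neither $\psi(A)$ nor $\psi(B)$ is contained in $H$. By Lemma~\ref{lem.auto}, $\psi$ is an automorphism, and Theorem~\ref{thm.main} is proved.

\begin{thebibliography}{99}

\bibitem{Bourbaki}
N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, Berlin, 1989.

\bibitem{ChirkovShevelin}
I.V. Chirkov and M.A. Shevelin, \emph{Zero divisors in amalgamated free products of Lie algebras}, Sibirsk. Mat. Zh. \textbf{45} (2004), no.~1, 229--238.

\bibitem{Feldman}
G.L. Feldman, \emph{Ends of Lie algebras}, Russian Math. Surveys \textbf{38} (1983), no.~1, 182--184.

\bibitem{HNN}
G. Higman, B.H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{24} (1949), 247--254.

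\bibitem{KMP}
D.H. Kochloukova and C. Martínez-Pérez, \emph{Bass-Serre theory for Lie algebras: a homological approach}, arXiv:2101.01411 (2021).

\bibitem{Kukin}
G.P. Kukin, \emph{Subalgebras of a free Lie sum of Lie algebras with an amalgamated subalgebra}, Algebra i Logika \textbf{11} (1972), 59--86.

\bibitem{LichtmanShirvani}
A.I. Lichtman and M. Shirvani, \emph{HNN-extensions of Lie algebras}, Proc. Amer. Math. Soc. \textbf{125} (1997), 3501--3508.

\bibitem{Malcev}
A.I. Mal'cev, \emph{On the representations of infinite algebras}, Mat. Sb. \textbf{13(55)} (1943), 263--286.

\bibitem{Mendonca}
L. Mendonça, \emph{Some applications of Gröbner-Shirshov bases to Lie algebras}, arXiv:2310.12331 (2023).

\bibitem{MillerSchupp}
C.F. Miller III and P.E. Schupp, \emph{Embeddings into Hopfian groups}, J. Algebra \textbf{17} (1971), 171--176.

\bibitem{Neumann}
B.H. Neumann, \emph{Permutational products of groups}, J. Austral. Math. Soc. \textbf{1} (1960), 299--310.

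\bibitem{Shirshov}
A.I. Shirshov, \emph{On a hypothesis in the theory of Lie algebras}, Sibirsk. Mat. Zh. \textbf{3} (1962), 297--301.

\end{thebibliography}

\end{document}
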